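\documentclass[12pt,twoside]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,amscd}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand\Z{{\mathbb Z}}
\newcommand\F{{\mathbb F}}
\newcommand\cC{{\mathscr C}}
\newcommand\cS{{\mathscr S}}
\newcommand\ol{\overline}
\newcommand\vcd{\operatorname{vcd}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Coind{\operatorname{Coind}}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{corollaryB}{Corollary B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Smith theory and profinite completions]{Smith theory and finite subgroups\\ of profinite completions}
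\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a dense subgroup of a profinite group $R$. Suppose that $G$ has finite virtual
$p$-cohomological dimension and that $G$ and $R$ have the same cohomology in high degrees, with
coefficients in any discrete $\F_p[[R]]$-module. Under a further finiteness assumption, Boggi and
Zalesskii showed that $G$ and $R$ have the same conjugacy classes of finite $p$-subgroups, and that
the normalizers and centralizers of these subgroups in $G$ are dense in those in $R$.
We give a short proof of their theorem, without the further assumption, by applying Smith theory
to one space on which $R$ acts. In the last section, we pass to finite solvable subgroups.
\vskip 0.2cm
\noindent AMS Math Classification: 20E18, 20J06, 55M35.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a dense subgroup of a profinite group $R$, for example a residually finite group inside
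its profinite completion. Each conjugacy class of finite subgroups of $G$ is contained in a conjugacy
class of $R$, and this defines a map $\iota_c$ between the two sets of classes. One would like to know
when $\iota_c$ is bijective, and how the normalizers of a finite subgroup in $G$ and in $R$ are related.

For profinite completions, $\iota_c$ is bijective if $G$ is polycyclic, or finitely generated and
virtually free. It is not surjective for $\mathrm{Sp}_{2n}(\Z)$, $n\geq 2$
(cf.\ \cite[Section~1]{BZ} for references). Minasyan and Zalesskii \cite{MZ} used Serre's notion of
goodness \cite[I.2.6]{Serre} to separate conjugacy classes of elements of prime order.
Boggi and Zalesskii \cite{BZ} then answered both questions for all finite $p$-subgroups,
under a cohomological hypothesis which we now describe.

Throughout, $p$ is a prime and all modules are vector spaces over $\F_p$. A module for a profinite group
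is \emph{discrete} if all its vectors have open stabilizers. As in \cite{BZ}, it may be infinite.

\begin{definition}
Let $L$ be an abstract subgroup of a profinite group $S$. The pair $(L,S)$ is \emph{$p$-good} if the
restriction $H^i(S,M)\to H^i(L,M)$ is bijective for all discrete $S$-modules $M$ and all $i\geq 0$.
It is \emph{eventually $p$-good} if, for each such $M$, this holds for all large $i$.
\end{definition}

We write $\vcd_p(G)<\infty$ if, for some subgroup $G_0$ of finite index, the trivial module $\F_p$ has a
projective resolution of finite length over $\F_p[G_0]$. Such a $G_0$ has no element of order $p$.
The sets of conjugacy classes of finite $p$-subgroups and of finite solvable subgroups of a group $L$ are
written $\cS_p(L)/_\sim$ and $\cS_{f\!s}(L)/_\sim$. A bar denotes closure.

The purpose of this paper is to give a simple proof of the following result, which is
\cite[Theorem~A]{BZ} with one hypothesis removed. Its complete form, which covers
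\cite[Theorem~4.3]{BZ}, is Theorem~\ref{pcase} below.

\begin{theoremA}
Let $G$ be a dense subgroup of a profinite group $R$. Suppose that $\vcd_p(G)<\infty$ and that
$(G,R)$ is eventually $p$-good. Then:
\begin{enumerate}
\item The map $\iota_c\colon\cS_p(G)/_\sim\to\cS_p(R)/_\sim$ is bijective, and both sets are finite.
\item The elements of $p$-power order and the finite $p$-subgroups of $G$ are hereditarily conjugacy
distinguished (cf.\ Definition~\ref{dist}).
\item If $H\leq G$ is a finite $p$-group, then $N_R(H)=\ol{N_G(H)}$ and $C_R(H)=\ol{C_G(H)}$.
\end{enumerate}
\end{theoremA}

Let $\cC$ be a class of finite groups closed under subgroups, quotients and extensions, and let
$G_{\widehat\cC}$ be the pro-$\cC$ completion of $G$. In particular, we recover \cite[Corollary~B]{BZ}:

\begin{corollaryB}
If $G$ is residually $\cC$, $\vcd_p(G)<\infty$ and $(G,G_{\widehat\cC})$ is $p$-good, then the
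conclusions of Theorem~A hold for $R=G_{\widehat\cC}$.
\end{corollaryB}

The proof goes as follows. Let $E$ be a finite dimensional mod~$p$ acyclic complex on which $G$ acts with
finite stabilizers. The group $R$ acts on $X=E\times_G R$. For a nontrivial finite $p$-subgroup $H$ of $R$,
Smith theory shows that $X^H$ is acyclic. Since $X^H$ is nonempty, $H$ is conjugate into $G$.
Since $X^H$ is connected, its conjugates in $G$ form one $G$-class. For $H\leq G$, this gives
\[X^H=E^H\times_{N_G(H)}N_R(H).\]
So $X^H$ is the same construction applied to the two normalizers, and its acyclicity says that they form a
$p$-good pair.

The proof in \cite{BZ} compares Brown's formula for the high degree cohomology of $G$
\cite[X.7.4]{Brown} with Scheiderer's profinite version of it \cite{Scheiderer}. The comparison is made
along a basis of open subgroups, converted into density statements by separability criteria, and extended
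from order $p$ by a simultaneous induction on five assertions. None of these steps is needed here.
Another approach is due to Boggi \cite[Theorem~C]{Boggi}. When the mod~$p$ cohomology ring of $G$ is
finitely generated, he obtains an equivalence between the categories of finite $p$-subgroups of $G$ and $R$
from trivial coefficients alone, by means of Lannes' $T$-functor. We use only textbook homological algebra and
topology, and we prove the Smith theorem that we need.

The closest predecessor of our argument is the work of P\'al \cite{Pal} on the real section conjecture.
He considers a group of order $p$ acting on a finite complex whose mod~$p$ cohomology is killed by finite
covers, and applies Smith's theorem to the pro-universal cover. The idea of reading conjugacy classes from the
fixed points of this cover is his, and $X$ is a version of that cover. What is added here is that $X$ need be
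neither acyclic nor compact, and that the formula for $X^H$ yields the statements on normalizers for all
finite $p$-subgroups at once.

As in \cite{BZ}, a hypothesis on normalizers allows one to pass to solvable subgroups.
The next result is compared with \cite[Theorem~C]{BZ} in Remark~\ref{compareC}.

\begin{theoremC}
Let $G$ be residually $\cC$ and let $R=G_{\widehat\cC}$. Suppose that, whenever $\Z/p\in\cC$, we have
$\vcd_p(G)<\infty$ and the pair $(N_G(K),\ol{N_G(K)})$ is $p$-good for every finite solvable
$K\leq G$, including $K=1$. Then:
\begin{enumerate}
\item The map $\iota_c\colon\cS_{f\!s}(G)/_\sim\to\cS_{f\!s}(R)/_\sim$ is bijective, and there are
finitely many classes of each order.
\item The torsion elements and the finite solvable subgroups of $G$ are hereditarily conjugacy distinguished.
\item If $H\leq G$ is finite and solvable, then $N_R(H)=\ol{N_G(H)}$ and $C_R(H)=\ol{C_G(H)}$.
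\end{enumerate}
\end{theoremC}

\section{Normalizers and conjugacy separability}
Let $G$ be dense in a profinite group $R$. We give $G$ the induced topology, whose open subgroups are the
groups $G\cap V$ with $V$ an open subgroup of $R$. The set $\cS_f(G)$ of finite subgroups of $G$ is a
subspace of the profinite space of closed subgroups of $R$.

\begin{definition}[cf.\ {\cite[Definition~2.1]{BZ}}]\label{dist}
An element $x$ (resp.\ a finite subgroup $H$) of $G$ is \emph{hereditarily conjugacy distinguished} if
its orbit $x^U$ (resp.\ $H^U$) under each open subgroup $U$ of $G$ is closed in $G$ (resp.\ in $\cS_f(G)$).
\end{definition}

\begin{lemma}\label{separable}
Let $H\leq G$ be finite. Suppose that $N_R(H)=\ol{N_G(H)}$ and that every $R$-conjugate of $H$ contained in
$G$ is a $G$-conjugate of $H$. Then $C_R(H)=\ol{C_G(H)}$ and $H$ is hereditarily conjugacy distinguished.
If $H=\langle x\rangle$, so is $x$.
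\end{lemma}

\begin{proof}
The subgroup $C_R(H)$ is open in $N_R(H)$, so $C_G(H)=N_G(H)\cap C_R(H)$ is dense in it.
Let $U=G\cap V$, with $V$ an open subgroup of $R$. Since $C_V(H)$ is also open in $N_R(H)$, we have
$N_R(H)=N_G(H)C_V(H)$. If $v\in V$ and $vHv^{-1}\leq G$, then $v\in G\,N_R(H)=G\,C_V(H)$, and hence
$v\in U\,C_V(H)$. Therefore $H^U=H^V\cap\cS_f(G)$ and, if $H=\langle x\rangle$, also $x^U=x^V\cap G$.
These sets are closed because $V$ is compact.
\end{proof}

\section{A Smith theorem for profinite spaces}
From now on, $A$ denotes an arbitrary $\F_p$-vector space with trivial group actions, and $C(Y,A)$ denotes
the space of locally constant functions $Y\to A$.

A module $M$ for a group $N$ is \emph{$N$-acyclic} if $H^i(N,M)=0$ for $i>0$. For a bounded cochain complex
$K$ of $\Gamma$-modules, $H^n(\Gamma,K)$ is the cohomology of $\Gamma$ with coefficients in $K$
(cf.\ \cite[VII.5]{Brown}). It has long exact sequences and is invariant under quasi-isomorphisms.
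If $N$ is normal in $\Gamma$ and the terms of $K$ are $N$-acyclic, then inflation is an isomorphism:
\begin{equation}\label{inflation}
H^n(\Gamma/N,K^N)\xrightarrow{\ \sim\ }H^n(\Gamma,K).
\end{equation}
For a single module, this is the degenerate case of the Hochschild--Serre spectral sequence, and it also holds
for profinite groups and discrete modules. For a complex, it follows by induction on the length and the five lemma.

\begin{lemma}\label{free}
Let a finite group $F$ act continuously on a profinite space $Y$, freely outside a closed invariant subset $Z$.
Then $C(Y,A)\to C(Z,A)$ is onto and its kernel is $F$-acyclic. In particular, $C(Y,A)$ is $F$-acyclic if the
action is free.
\end{lemma}

\begin{proof}
The map is onto because every clopen subset of $Z$ is the intersection of $Z$ with a clopen subset of $Y$.
The kernel is the directed union of the modules $C(W,A)$, where $W$ runs over the invariant clopen subsets of
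$Y$ which miss $Z$. The covering $W\to W/F$ has a continuous section, as its base is profinite.
So $W\cong F\times W/F$ and $C(W,A)$ is coinduced. Finally, the cohomology of $F$ commutes with direct limits.
\end{proof}

\begin{definition}
A \emph{$\Delta$-space} $X$ is a finite sequence of topological spaces $X_0,\dots,X_d$ with continuous face
maps $\partial_0,\dots,\partial_n\colon X_n\to X_{n-1}$ such that
$\partial_i\partial_j=\partial_{j-1}\partial_i$ for $i<j$. The alternating sums of the face maps make the
spaces $C(X_n,A)$ into a cochain complex $C(X,A)$. We call $X$ \emph{acyclic} if, for every $A$, the map
$A\to C(X,A)$ given by the constant functions on $X_0$ is a quasi-isomorphism. An action of a finite group on
$X$ is \emph{admissible} if each $X_n$ is a topological disjoint union of invariant profinite spaces.
\end{definition}

If all the $X_n$ are discrete, then every action of a finite group is admissible, and $X$ is acyclic exactly
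when it has the mod~$p$ homology of a point. The proof below is Borel's proof of Smith's theorem
(cf.\ \cite{Borel} and \cite[VII.10]{Brown}).

\begin{theorem}\label{smith}
Let a finite $p$-group $P$ act admissibly on a $\Delta$-space $X$. Then $X^P$ is acyclic in each of the following cases:
\begin{enumerate}
\item $|P|=p$ and, for each $A$, the map $H^n(P,A)\to H^n(P,C(X,A))$ is bijective for large $n$.
\item $X$ is acyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): The group $P$ acts freely outside $X^P$. By Lemma~\ref{free}, the map $C(X,A)\to C(X^P,A)$ is onto and the
terms of its kernel $K$ are products of $P$-acyclic modules, hence $P$-acyclic. By~\eqref{inflation},
$H^n(P,K)=H^n(K^P)=0$ for $n>d$. So $H^n(P,A)\to H^n(P,C(X^P,A))$ is bijective for large $n$.

We compute this map with the periodic resolution of $P=\langle t\rangle$. Its differentials $t-1$ and
$1+t+\dots+t^{p-1}$ act as zero on $A$ and on $C(X^P,A)$. Thus, for $n>d$, the map is
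\[A\longrightarrow H^0(C(X^P,A))\subseteq\bigoplus_{j=0}^d H^j(C(X^P,A)).\]
Its bijectivity for all $A$ means that $X^P$ is acyclic.
\smallskip

\noindent
(ii): If $P\neq1$, let $T$ be a central subgroup of order $p$. Then $X^T$ is acyclic by (i), the action of
$P/T$ on it is admissible, and $X^P=(X^T)^{P/T}$ is acyclic by induction on $|P|$.
\end{proof}

\section{The case of $p$-subgroups}
Here is the complete form of Theorem~A.

\begin{theorem}\label{pcase}
Let $G$ be a dense subgroup of a profinite group $R$, with $\vcd_p(G)<\infty$ and $(G,R)$ eventually $p$-good.
Then items \textup{(i)--(iii)} of Theorem~A hold. Moreover, for every nontrivial finite $p$-subgroup $H$ of $G$:
\begin{enumerate}\setcounter{enumi}{3}
\item The pairs $(N_G(H),N_R(H))$ and $(N_G(H)/H,N_R(H)/H)$ are $p$-good.
\item We have $\vcd_p(N_G(H)/H)<\infty$, and $H^i(N_G(H)/H,M)$ is finite for all $i\geq0$ and all finite
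discrete $N_R(H)/H$-modules $M$.
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem~4.3]{BZ}, it is also assumed that $H^i(G,M)$ is finite for all finite discrete $R$-modules $M$.
Thus (v) for $H=1$ is a hypothesis there. In (iv), the condition $H\neq1$ is implicit in \cite{BZ}.
It is necessary: for a prime $q\neq p$, the pair $(\Z,\Z_q)$ is eventually $p$-good, but
$H^1(\Z_q,\F_p)=0\neq H^1(\Z,\F_p)$.
\end{remark}

\subsection{Two preliminary lemmas}
The first lemma is the mod~$p$ form of a standard construction of Serre (cf.\ \cite[VIII.3]{Brown}).

\begin{lemma}\label{serre}
If $\vcd_p(G)<\infty$, then $G$ acts with finite stabilizers on a discrete acyclic $\Delta$-space $E$.
\end{lemma}

\begin{proof}
Let $G_0$ have finite index in $G$ and cohomological dimension at most $m$ over $\F_p$, with $m\geq2$.
Let $Z$ be the $m$-skeleton of a contractible free $G_0$-CW complex. Then $H_m(Z,\F_p)$ is projective over
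$\F_p[G_0]$. By Eilenberg's trick \cite[VIII.2.7]{Brown}, it becomes free after we wedge on enough free orbits
of $m$-spheres. As $Z$ is $(m-1)$-connected, the Hurewicz theorem lets us attach one free orbit of
$(m+1)$-cells along each basis element. The result is a simply connected, mod~$p$ acyclic, free $G_0$-complex
of finite dimension. Its quotient by $G_0$ is homotopy equivalent to a simplicial complex of the same
dimension \cite[Theorem~2C.5]{Hatcher}. Let $D$ be the poset of simplices of the universal cover of the latter.

The group $G$ acts, by right translation of the argument, on the poset of $G_0$-equivariant maps $G\to D$.
This poset is isomorphic to $D^{[G:G_0]}$. So its strictly increasing chains form a $\Delta$-space $E$, which is
acyclic by the K\"unneth formula. Evaluation at $1$ is $G_0$-equivariant and $G_0$ acts freely on $D$.
Hence the stabilizers meet $G_0$ trivially and are finite.
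\end{proof}

The second lemma is a variant of Serre's criterion for goodness \cite[I.2.6]{Serre}.
A profinite group $S$ acts on $C(S,A)$ by $(sf)(x)=f(s^{-1}x)$. This discrete module is coinduced,
so it is $S$-acyclic, with invariants $A$.

\begin{lemma}\label{criterion}
Let $L$ be an abstract subgroup of a profinite group $S$. Suppose that, for every $A$, the module $C(S,A)$ is
$L$-acyclic and its $L$-invariants are the constants. Then $L$ is dense in $S$, the pair $(L,S)$ is $p$-good,
and $H^i(L,M)$ is finite for all $i$ and all finite discrete $S$-modules $M$.
\end{lemma}

\begin{proof}
All locally constant functions on the profinite space $\ol L\backslash S$ are constant, so $\ol L=S$.
Every discrete module $M$ embeds in $C(S,M)$ by $m\mapsto(x\mapsto x^{-1}m)$, and therefore has a resolution
$I$ by modules of the form $C(S,A)$. These are acyclic for both groups and $I^S=I^L$. Hence $(L,S)$ is $p$-good.

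Let $M$ be finite, with dual $M^*$, and put $B=H_i(L,M^*)$. Naturally in $A$, we have
\[\Hom(B,A)\cong H^i(L,\Hom(M^*,A))\cong H^i(S,\Hom(M^*,A)).\]
The right hand side commutes with direct limits in $A$. So the identity of $B$ factors through a finite
dimensional subspace of $B$. Thus $B$ and its dual $H^i(L,M)$ are finite.
\end{proof}

\subsection{The space $E\times_GR$ and its fixed points}
Let a group $L$ act with finite stabilizers $L_\sigma$ on a discrete acyclic $\Delta$-space $E$.
Let $M$ be an $L$-module which is $F$-acyclic for every finite $F\leq L$. With the diagonal action,
$C(E_n,M)=\prod_\sigma\Coind_{L_\sigma}^LM$, where $\sigma$ runs over representatives of the orbits in $E_n$.
By Shapiro's lemma, $C(E,M)$ is then a resolution of $M$ by $L$-acyclic modules, so that
\begin{equation}\label{compute}
H^n(L,M)=H^n(C(E,M)^L).
\end{equation}

Suppose that $L$ is a subgroup of a profinite group $S$. Let $E\times_LS$ be the $\Delta$-space whose $n$-th
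term is the quotient of $E_n\times S$ by the action $g(\sigma,s)=(g\sigma,gs)$. This term is the disjoint union
of the profinite spaces $L_\sigma\backslash S$, with $\sigma$ as above. The group $S$ acts on the right by
$[\sigma,s]s'=[\sigma,ss']$, and its finite subgroups act admissibly. By definition,
\begin{equation}\label{cochains}
C(E\times_LS,A)=C(E,C(S,A))^L.
\end{equation}
By Lemma~\ref{free}, we may take $M=C(S,A)$ in~\eqref{compute}. So the cohomology of the
complex~\eqref{cochains} is $H^*(L,C(S,A))$. In particular:
\begin{equation}\label{dictionary}
\text{\emph{if $E\times_LS$ is acyclic, then Lemma~\ref{criterion} applies to $(L,S)$.}}
\end{equation}

For the rest of this section, $G$ and $R$ are as in Theorem~\ref{pcase}, $E$ is given by Lemma~\ref{serre},
and $X=E\times_GR$.

\begin{proposition}\label{key}
For every nontrivial finite $p$-subgroup $H$ of $R$, the $\Delta$-space $X^H$ is acyclic.
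\end{proposition}

\begin{proof}
Let $T$ be a central subgroup of $H$ of order $p$. Let $R\times T$ act on $I=C(R,A)$ by
$((r,t)f)(x)=f(r^{-1}xt)$, and let $T$ act trivially on $E$. Inflation, restriction and the quasi-isomorphism
$I\to C(E,I)$ give a commutative diagram:
\[\begin{CD}
H^n(T,A)@>>>H^n(R\times T,I)@<<<H^n(R,I^T)\\
@VVV@VVV@VVV\\
H^n(T,C(X,A))@>>>H^n(G\times T,C(E,I))@<<<H^n(G,I^T).
\end{CD}\]
The horizontal maps are bijective by~\eqref{inflation}. Indeed, for the upper left map, $I$ is $R$-acyclic with
invariants $A$. For the lower left map, the terms of $C(E,I)$ are $G$-acyclic and $C(E,I)^G=C(X,A)$.
For the two on the right, $I$ is $T$-acyclic by Lemma~\ref{free}.

Since $I^T$ is a discrete $R$-module, the right vertical map is bijective for large $n$. So is the left one,
and $X^T$ is acyclic by Theorem~\ref{smith}(i). By Theorem~\ref{smith}(ii), $X^H=(X^T)^{H/T}$ is acyclic too.
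\end{proof}

\subsection{Proof of Theorem~\ref{pcase}}
For the trivial subgroup, (i)--(iii) only require the density of $G$. Let then $H$ be a nontrivial finite
$p$-subgroup of $R$.
\smallskip

\noindent
(i), \emph{bijectivity}: A point $[\sigma,r]$ of $X_n$ is fixed by $H$ if and only if $rHr^{-1}\leq G_\sigma$.
Call the $G$-conjugacy class of $rHr^{-1}$ the \emph{type} of this fixed point. The type does not depend on the
representative $(\sigma,r)$, and it is preserved by the face maps and by $N_R(H)$.

As $G_\sigma$ has finitely many subgroups, the fixed points in $G_\sigma\backslash R$ form finitely many
$N_R(H)$-orbits. These orbits are compact, so they are open in $X^H_n$. Hence the characteristic function of a
type on $X_0^H$ is a locally constant $0$-cocycle. By Proposition~\ref{key}, $X_0^H$ is nonempty and all such
cocycles are constant. So exactly one type occurs.

On the other hand, the class of every conjugate $Q=rHr^{-1}$ contained in $G$ occurs as a type, because
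$E^Q$ is nonempty by Theorem~\ref{smith}(ii). Therefore the $R$-conjugates of $H$ contained in $G$ form exactly
one $G$-conjugacy class. This says that $\iota_c$ is bijective.
\smallskip

\noindent
(ii)--(v): Let now $H\leq G$, and consider the continuous $N_R(H)$-equivariant map
\[E^H\times_{N_G(H)}N_R(H)\longrightarrow X^H,\qquad[\sigma,r]\longmapsto[\sigma,r].\]
The type of any fixed point is the class of $H$, so the point has a representative $(\sigma,r)$ with
$rHr^{-1}=H\leq G_\sigma$. Hence the map is onto. It is injective, because two such representatives differ by an
element of $G\cap N_R(H)=N_G(H)$. On both sides the $N_R(H)$-orbits are open, compact and Hausdorff,
so the map is a homeomorphism in each degree. Since $H$ acts trivially on $E^H$, we obtain
\[X^H\cong E^H\times_{N_G(H)}N_R(H)\cong E^H\times_{N_G(H)/H}\bigl(N_R(H)/H\bigr).\]

Here $E^H$ is acyclic by Theorem~\ref{smith}(ii), and $X^H$ is acyclic by Proposition~\ref{key}.
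By~\eqref{dictionary}, Lemma~\ref{criterion} applies to both pairs in (iv). This proves (iv), the finiteness of
the cohomology groups in (v), and the equality $N_R(H)=\ol{N_G(H)}$. Lemma~\ref{separable} gives (ii) and the rest
of (iii). Finally, $G_0\cap H=1$, so $G_0\cap N_G(H)$ embeds with finite index in $N_G(H)/H$.
Hence $\vcd_p(N_G(H)/H)<\infty$.
\smallskip

\noindent
(i), \emph{finiteness}: We use the fact that the cohomology of $R$ commutes with direct sums.
(For abstract groups, the link between this property and the number of conjugacy classes of finite subgroups is
known, cf.\ \cite{Hamilton}.) Let $T_j$, for $j\in J$, represent the conjugacy classes of subgroups of order $p$
of $R$, and put
\[M_j=C(R/T_j,\F_p),\qquad M=\bigoplus_jM_j,\qquad M'=\Bigl(\prod_jM_j\Bigr)\Big/M.\]
A finite subgroup $F$ of $G$ acts freely on $R/T_j$ unless it contains a conjugate of $T_j$.
By Lemma~\ref{free}, all but finitely many $M_j$ are thus $F$-acyclic. Omitting the others does not change $M'$
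and makes both the sum and the product $F$-acyclic. So $M'$ is $F$-acyclic and, by~\eqref{compute},
$H^n(G,M')=0$ for $n>\dim E$.

Choose such an $n$ for which $H^n(R,M)\to H^n(G,M)$ is bijective. The same then holds for the direct summands
$M_j$, and the natural inclusion
\[\bigoplus_jH^n(R,M_j)\cong H^n(G,M)\longrightarrow H^n\Bigl(G,\prod_jM_j\Bigr)\cong\prod_jH^n(R,M_j)\]
is onto. By Shapiro's lemma, $H^n(R,M_j)=H^n(T_j,\F_p)\neq0$. Hence $J$ is finite, and $G$ has finitely many
classes of subgroups $T$ of order $p$.

A subgroup of $G$ of order $p^k>1$ has such a $T$ as a normal subgroup, and we have shown that
$(N_G(T)/T,N_R(T)/T)$ satisfies the hypotheses of the theorem. By induction on $k$, there are finitely many
classes of subgroups of order $p^k$. Since these subgroups meet $G_0$ trivially, $p^k\leq[G:G_0]$.
Therefore $\cS_p(G)/_\sim$ is finite.\qed

\section{The case of solvable subgroups}

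\begin{proof}[Proof of Theorem~C]
Let $H$ be a finite solvable subgroup of $R$, so that $H\in\cC$. We show, by induction on $|H|$, that $H$ is
conjugate into $G$ and that, if $H\leq G$,
\begin{equation}\label{transporter}
\{r\in R: rHr^{-1}\leq G\}=G\,\ol{N_G(H)}.
\end{equation}
For $H=1$, this is the density of $G$. Otherwise, let $K$ be a normal subgroup of $H$ of prime index $p$.
By induction, we may assume that $K\leq G$ and that~\eqref{transporter} holds for $K$.
Intersecting that identity with $S=N_R(K)$ shows that $L=N_G(K)$ is dense in $S$. So $(L,S)$ is $p$-good by hypothesis.

By Lemma~\ref{free} and~\eqref{inflation}, we have
\[H^*(L/K,C(S/K,A))\cong H^*(L,C(S,A))\cong H^*(S,C(S,A)).\]
Hence $(L/K,S/K)$ is $p$-good by Lemma~\ref{criterion}. If $V$ is an open subgroup of $R$ with $V\cap K=1$,
then $L\cap G_0\cap V$ embeds with finite index in $L/K$, so $\vcd_p(L/K)<\infty$.
Thus Theorem~A applies to the subgroup $H/K$ of $S/K$. In particular, $H$ is conjugate into $L\leq G$.

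Suppose now that $H\leq G$ and $rHr^{-1}\leq G$. By~\eqref{transporter} for $K$, we have $r=gs$ with $g\in G$
and $s\in S$. Then $sHs^{-1}\leq G\cap S=L$. Items (i) and (iii) of Theorem~A for $H/K$ give
$s\in L\,N_S(H)=L\,\ol{N_L(H)}$. Hence $r\in G\,\ol{N_G(H)}$. The other inclusion in~\eqref{transporter} is clear,
and the induction is complete.

It follows that $\iota_c$ is bijective and that $N_R(H)=\ol{N_G(H)}$. Lemma~\ref{separable} gives (ii) and the
rest of (iii). Lastly, for $H$ of a given order, there are finitely many possible classes of $K$, by induction,
and for each $K$ there are finitely many classes of $H/K$ in $L/K$, by Theorem~A(i).
\end{proof}

\begin{remark}\label{compareC}
The hypotheses of \cite[Theorems~C and~5.1]{BZ} imply those of Theorem~C. Those statements contain two further
assertions which we do not claim. Neither concerns Theorem~\ref{pcase}.

The first is that the whole set $\cS_{f\!s}(G)/_\sim$ is finite. Our induction, like the one in \cite{BZ},
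gives finiteness for each order. The assertion follows when the orders are bounded, for example if $G$ is
virtually torsion free or if $\cC$ involves finitely many primes. The second is that $C_R(H)=\ol{C_G(H)}$ for
nonsolvable $H$ as well. It is derived in \cite{BZ} from the equality
$\bigcap_{x\in H}\ol{C_G(x)}=\ol{C_G(H)}$, which we are unable to justify, since closure need not commute
with intersection.
\end{remark}

\end{document}
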